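\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\PR}{\mathbb P}
\newcommand{\EX}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\lm}{\mathfrak m}
\newcommand{\bt}{\mathbf t}
\newcommand{\ud}{\mathrm d}

\title{Multiple SLE on valenced link patterns and on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

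\begin{document}

\begin{abstract}
We study systems of random curves in which every curve is a chordal $\SLE_\kappa$ given the others, and in which any number of curves may share an endpoint. When the endpoints lie on the boundary of a simply connected domain, we prove that there is exactly one such law for every valenced link pattern and every $\kappa\in(0,8)$. This was conjectured by Karrila, Peltola \& Schoug. The partition functions are positive, linearly independent solutions of the BPZ equations of arbitrary orders, for rational as well as irrational $\kappa$.

We then let the curves meet at $n$ interior points, so that they form a bridgeless graph of any isotopy type in the disc or in the sphere. For $\kappa\le4$ we construct such laws and classify all of them. Uniqueness fails in exactly one way: the extremal laws are indexed by $\bR^n$, with one spiraling rate for each interior vertex.
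\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Schramm--Loewner evolution $\SLE_\kappa$ describes a single interface of a critical planar model. If the model has several interfaces, its spatial Markov property suggests a rule for their joint law: given all the curves but one, the last curve is a chordal $\SLE_\kappa$ in the domain that the others leave to it. This \emph{resampling property} is the Gibbs condition for random curves, and it raises the usual two questions. Is there a law with this property, and how many are there? Conformal field theory (CFT) predicts moreover that the associated partition functions are correlation functions, with central charge $c$ and with weight $h_s$ at a boundary point where $s$ curves meet:
\[
c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa},\qquad h_s=\frac{s(2s+4-\kappa)}{2\kappa},\qquad h\coloneqq h_1 .
\]

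For curves with distinct endpoints on the boundary of a simply connected domain, both questions have been answered for all $\kappa\in(0,8)$ (Theorem~\ref{thm:known}). Curves with a common endpoint interact on every scale, and much less is known about them. Karrila, Peltola \& Schoug \cite{KPS} used level lines of the Gaussian free field to prove existence and uniqueness for $\kappa=4$ and for those patterns which the field can produce. This leaves out, for instance, three curves forming a triangle. They conjectured that the result holds for all patterns and all $\kappa\in(0,8)$ \cite[Conjecture~4.3]{KPS}. In this article we obtain:
\begin{itemize}[leftmargin=*]
\item a proof of that conjecture (Theorem~\ref{thm:A});
\item the CFT properties of the partition functions, for all $\kappa\in(0,8)$ (Theorem~\ref{thm:B});
\item existence and a complete classification when the curves also meet at any number of interior points, for $\kappa\le4$ (Theorem~\ref{thm:C}).
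\end{itemize}

\subsection{Valenced link patterns and their partition functions}

A \emph{polygon} is a simply connected domain with boundary points $x_1,\dots,x_p$ in counterclockwise order. Let $\varsigma=(s_1,\dots,s_p)$ be positive integers with sum $2N$. A \emph{valenced link pattern} $\alpha\in\LP_\varsigma$ is a non-crossing family of $N$ links, each joining two different points, with $s_j$ links at $x_j$. A \emph{global $\alpha$-$\SLE_\kappa$} is a probability law on curves of type $\alpha$ that has the resampling property (Definition~\ref{def:sle}).

\begin{main}\label{thm:A}
For every $\kappa\in(0,8)$, every polygon and every $\alpha\in\LP_\varsigma$, there is exactly one global $\alpha$-$\SLE_\kappa$.
\end{main}

Split $\{1,\dots,2N\}$ into consecutive blocks $I_1,\dots,I_p$ of sizes $s_1,\dots,s_p$. Separating the endpoints of $\alpha$ gives an ordinary link pattern $\imath(\alpha)$ with no link inside a block. Let $\cZ_{\imath(\alpha)}$ be its pure partition function in the upper half-plane $\bH$.

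\begin{main}\label{thm:B}
Let $\kappa\in(0,8)$, $\alpha\in\LP_\varsigma$ and $x_1<\dots<x_p$. The function
\begin{equation}\label{eq:F}
F_\alpha(\xi)=\cZ_{\imath(\alpha)}(\xi_1,\dots,\xi_{2N})\prod_{k=1}^p\ \prod_{i<j\text{ in }I_k}(\xi_j-\xi_i)^{-2/\kappa}
\end{equation}
extends analytically to a neighborhood of the point where $\xi_i=x_k$ for all $i\in I_k$ and all $k$. Its value $\cZ_\alpha(x_1,\dots,x_p)$ at this point has the following properties.
\begin{itemize}[leftmargin=3.6em]
\item[\textup{(PDE)}] For each $j$, with $\cL_{-m}=\sum_{i\ne j}\big((m-1)h_{s_i}(x_i-x_j)^{-m}-(x_i-x_j)^{1-m}\partial_{x_i}\big)$,
\[
\sum_{k\ge1}\ \sum_{\substack{m_1,\dots,m_k\ge1\\ m_1+\dots+m_k=s_j+1}}
\frac{(-4/\kappa)^{s_j+1-k}\ \cL_{-m_1}\cdots\cL_{-m_k}\,\cZ_\alpha}{\prod_{l=1}^{k-1}(m_1+\dots+m_l)(m_{l+1}+\dots+m_k)}=0 .
\]
\item[\textup{(COV)}] $\cZ_\alpha$ is M\"obius covariant with weight $h_{s_j}$ at $x_j$.
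\item[\textup{(POS)}] $\cZ_\alpha>0$.
\item[\textup{(LIN)}] The functions $\cZ_\alpha$, $\alpha\in\LP_\varsigma$, are linearly independent.
\item[\textup{(SLE)}] If $s_j=1$, then until its hull reaches another marked point, the curve of the $\alpha$-$\SLE_\kappa$ started at $x_j$ is driven by $\ud W=\sqrt\kappa\,\ud B+\kappa\,\partial_j\log\cZ_\alpha\,\ud t$. If $s_j\ge2$, the leftmost curve at $x_j$ obeys the same equation for the pattern in which $x_j$ is split into two points of valences $1$ and $s_j-1$, both started at $x_j$.
\end{itemize}
\end{main}

\subsection{SLE on planar graphs}

Let $D$ be the unit disc or the Riemann sphere $\hC$. A \emph{network} $G$ is a finite graph drawn in $\overline D$ with the following two properties. Its edges are simple arcs with distinct endpoints, and meet each other and $\partial D$ only at endpoints. The set $G\cup\partial D$ is connected, and stays so when the interior of any one edge is removed. On the sphere we require at least three vertices. Let $z_1,\dots,z_n$ be the vertices lying in $D$. Let $X^G$ be the set of images $\eta=(\eta_j)$ of $G$ under isotopies of $\overline D$ that fix $\partial D$ and all vertices.

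Each edge $\eta_j$ is a crosscut of a simply connected component of the complement of the other edges. So the resampling property makes sense for laws on $X^G$. Follow an edge away from $z_k$, and let $\phi_k(r)$ be the value of a continuous branch of $\arg(\,\cdot-z_k)$ at the point where it first reaches distance $r$. The \emph{spiraling rate} at $z_k$ is
\[
\omega_k=\lim_{r\to0}\frac{\phi_k(r)}{\log r},
\]
if the limit exists. Since the edges are disjoint, it does not depend on the edge chosen.

\begin{main}\label{thm:C}
Let $\kappa\in(0,4]$ and let $G$ be a network with $n$ interior vertices.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\omega\in\bR^n$ there is exactly one probability law $\PR_G^\omega$ on $X^G$ that has the resampling property and almost surely has spiraling rates $\omega$.
\item A probability law on $X^G$ has the resampling property if and only if it equals $\int\PR_G^\omega\,\pi(\ud\omega)$ for a probability measure $\pi$ on $\bR^n$. The measure $\pi$ is unique.
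\end{enumerate}
\end{main}

No regularity is assumed in (ii): the existence of the spiraling rates is part of the conclusion. Taking $\omega=0$ attaches a canonical conformally invariant random network to every isotopy class. For a cycle on the sphere, this is a random counterpart of the piecewise geodesic Jordan curves of Marshall, Rohde \& Wang \cite{MRW}.

\subsection{Discussion}

Apart from \cite{KPS}, the known cases of Theorem~\ref{thm:A} with common endpoints concern curves that all end at one point, where the partition function is an explicit product \cite{MS2,HWY,HPW}. The operators in (PDE) are due to Benoit \& Saint-Aubin \cite{BSA}. They were derived by fusion for irrational $\kappa$ by Dub\'edat \cite{Dub}, for $\kappa=4$ in \cite{LPR}, for $\kappa=2$ in \cite{KLPR}, and at third order in \cite{FLPW}. For irrational $\kappa$, Peltola \cite{Pel} constructed solutions indexed by valenced link patterns.

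Theorem~\ref{thm:C} has two close predecessors. For a star with one interior vertex, laws with the resampling property were constructed in \cite{HL,KWW,HPW}. The last two papers note that mixtures over the spiraling rate also have this property; part (ii) shows that there are no others. For two curves joining two points of the sphere, Miller \& Sheffield \cite{MS4} showed that resampling determines the law up to a spiral parameter.

Our proofs separate a common endpoint by cutting off an initial segment of a curve, an idea used in \cite{MS2,KPS}. We cut one curve at a time. A law with the resampling property, divided by a suitable martingale, then becomes an entrance law for $\SLE_\kappa(\rho)$. At a boundary vertex there is only one such entrance law. At interior vertices they correspond to positive ancient solutions of the heat equation, and these produce the spirals. The main estimates are two-sided bounds for the martingale. Slits at interior vertices make the domain multiply connected, and there we use Lawler's definition of SLE by restriction \cite{Law11,JL}; see also \cite{AB}. This is the reason for the condition $\kappa\le4$. We do not treat interior vertices for $\kappa\in(4,8)$.

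\medskip\noindent\textbf{Organization of this article.}
Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:cft} contains the analytic part of Theorem~\ref{thm:B}. Section~\ref{sec:global} proves Theorem~\ref{thm:A} and completes Theorem~\ref{thm:B}. Section~\ref{sec:bulk} proves Theorem~\ref{thm:C}. The proofs of Theorems~\ref{thm:A} and~\ref{thm:C} do not use Section~\ref{sec:cft}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Patterns and the resampling property}

A \emph{circle domain} is the unit disc minus finitely many disjoint closed discs. All our domains $\Omega$ are conformal images of circle domains. Boundary points are prime ends, and curves are taken up to reparametrization.

A \emph{pattern} $\alpha$ in $\Omega$ is an isotopy class, relative to $\partial\Omega$, of systems of $N$ labelled simple arcs, called \emph{links}. Link $j$ joins two different boundary points $a_j$ and $b_j$. Links meet each other and $\partial\Omega$ only at endpoints, and each lies in a simply connected component of the complement of the others. The endpoints are the \emph{marked points}, and the \emph{valence} $s_x$ is the number of links at $x$. In a polygon, patterns are the valenced link patterns, with parallel links labelled in their planar order. We always assume that
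\begin{equation}\label{eq:range}
\kappa\in(0,4],\qquad\text{or}\qquad \kappa\in(4,8)\text{ and }\Omega\text{ is simply connected.}
\end{equation}

For $\kappa\le4$, a \emph{configuration} is a member $\eta$ of the class $\alpha$, and $D_j$ is the component of $\Omega\setminus\bigcup_{k\ne j}\eta_k$ that contains $\eta_j$.

For $\kappa>4$ the curves must be allowed to touch. Take $\Omega$ to be the disc. A \emph{configuration} is then a tuple of continuous curves $\eta_j\subset\overline\Omega$ from $a_j$ to $b_j$ with two properties. The curves visit marked points only at their first and last instants. For each $j$, some crosscut from $a_j$ to $b_j$ avoids every other curve $\eta_k$ and lies on the side of it prescribed by $\alpha$. (Sides are given by the parity of the winding number of $\eta_k$, closed up by a boundary arc.) We let $D_j$ be the component of $\Omega\setminus\bigcup_{k\ne j}\eta_k$ containing this crosscut. Neither $D_j$ nor its prime ends $a_j,b_j$ depend on the crosscut. Indeed, otherwise two such crosscuts would enclose some $\eta_k$, which would either have both ends at one point or have the two crosscuts on opposite sides.

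\begin{definition}\label{def:sle}
A \emph{global $\alpha$-$\SLE_\kappa$} is a probability law on configurations under which, for each $j$, the conditional law of $\eta_j$ given the other curves is chordal $\SLE_\kappa$ in $(D_j;a_j,b_j)$.
\end{definition}

In a polygon this is the definition of \cite{KPS} for $\kappa\le4$, and that of \cite{Zhan} for distinct endpoints.

\subsection{Schramm--Loewner evolution and its variants}\label{sec:sle}

For a Loewner curve $\gamma$ in $\bH$ we write $\gamma_t=\gamma[0,t]$, and $K_t$, $g_t$, $W_t$ for the hull, the Loewner map and the driving function. We recall from \cite{Law05} that
\begin{equation}\label{eq:hull}
K_t\subset \overline{B(x,r)}\ \Longrightarrow\ |g_t(z)-z|\le3r,\qquad
\sup_{z\in K_t}|z-W_0|\le4\max\Big(\sqrt t,\ \sup_{u\le t}|W_u-W_0|\Big),
\end{equation}
where $x\in\bR$. We also use the following fact.
\begin{itemize}[leftmargin=2.5em]
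\item[(P)] For $\kappa<8$, chordal $\SLE_\kappa$ in a domain with locally connected boundary almost surely avoids any given point of the plane, except at its first and last instants.
\end{itemize}
For interior points and for the two marked prime ends, see \cite{RS}. The prime ends lying over a given boundary point form a set of zero capacity \cite[Theorem~9.19]{Pom}, hence of dimension zero. The curve misses it because the boundary hitting exponent $8/\kappa-1$ is positive \cite{AK}.

Conformally covariant quantities are regarded as differentials. They have a numerical value once a local coordinate that straightens the boundary is chosen at each marked point. In a density with respect to chordal $\SLE_\kappa$ in $\bH$, we use the coordinate $g_t$ at the tip and time-independent coordinates elsewhere.

Let $\lm_\Omega$ be the Brownian loop measure \cite{LW}, and $\lm_\Omega(A,A')$ the mass of the loops meeting both $A$ and $A'$. Let $H_\Omega$ be the boundary Poisson kernel, with $H_\bH(x,y)=(x-y)^{-2}$. For simply connected $T$, let $\mu_T$ be the law of $\SLE_\kappa$ in $(T;x,y)$ multiplied by $H_T(x,y)^h$. We use two results of \cite{LSW,LW}. If $\kappa\le4$ and $T'\subset T$ is simply connected and agrees with $T$ near $x$ and $y$, then
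\begin{equation}\label{eq:restr}
\mu_{T'}(\ud\eta)=\mathbf 1\{\eta\subset T'\}\,e^{\frac c2\lm_T(\eta,\,T\setminus T')}\,\mu_T(\ud\eta).
\end{equation}
For all $\kappa$, if $T=\bH\setminus A$ with $A$ closed and $x\in\bR\setminus A$, then $\SLE_\kappa$ in $(T;x,y)$ has density
\begin{equation}\label{eq:coord}
e^{\frac c2\lm_\bH(\gamma_t,A)}\,H_{T\setminus K_t}(\gamma(t),y)^h\big/H_T(x,y)^h
\end{equation}
with respect to $\SLE_\kappa$ in $(\bH;x,\infty)$, as long as the hull stays away from $A$ and $y$.

Fix an integer $s\ge2$ and put $\rho=2(s-1)$. Consider chordal or radial $\SLE_\kappa(\rho)$ with force point $V\ge W$ (in the radial case $W$ and $V$ are angles). In the variables
\[
X=V-W,\qquad Y=W+(s-1)V=sW+(s-1)X,
\]
its definition says that $Y$ is a Brownian motion of variance $\kappa t$ and that
\begin{equation}\label{eq:bessel}
\ud X=\frac{2s}{X}\,\ud t-\ud Y\quad\text{(chordal)},\qquad \ud X=s\cot(X/2)\,\ud t-\ud Y\quad\text{(radial)}.
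\end{equation}
These are Bessel-type processes of dimension $1+4s/\kappa>2$. They can be started at $0$ (or at $2\pi$) and never return there. The drifts are decreasing, so two solutions with the same $Y$ never move apart. In the radial case they approach each other at exponential rate at least $s/2$. The Loewner chains are generated by curves \cite{MS1,MS4}. By Girsanov's theorem \cite{SW,Law05}, when started away from $0$ and $2\pi$ they have density $R_t/R_0$ with respect to chordal $\SLE_\kappa$, until the hull reaches the force point or separates the two targets. Here $R_t$ has weight $h$ at the tip and $h_{s-1}$ at the force point. If the chordal, respectively radial, Loewner map is used as coordinate at both points, then
\begin{equation}\label{eq:R}
R_t=X_t^{\rho/\kappa},\qquad\text{respectively}\qquad R_t=e^{\Delta_st}\sin(X_t/2)^{\rho/\kappa},\quad \Delta_s=\frac{4s^2-(\kappa-4)^2}{8\kappa}.
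\end{equation}

The next lemma will turn crude polynomial bounds into sharp ones.

\begin{lemma}\label{lem:sep}
Let $q,\chi>0$. The following hold with a constant $C$ that is independent of the starting point and of $r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In the chordal case, for each $r>0$ there is a stopping time $\sigma$ such that $K_\sigma\subset B(W_0,r)$ and $\EX[X_\sigma^{-q}]\le Cr^{-q}$.
\item In the radial case, there is a stopping time $\sigma\le1$ with $\EX[\sin(X_\sigma/2)^{-q}e^{\chi|Y_\sigma-Y_0|}]\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $r_i=2^{-i}r/10$ and run the process in rounds $i=0,1,\dots$. In round $i$ we stop as soon as $X\ge\epsilon r_i$. The round fails, and the next one begins, if before this a time $r_i^2$ elapses or $W$ moves by $r_i$. The time needed to reach $\epsilon r_i$ is of order $\epsilon^2r_i^2$, and $sW=Y-(s-1)X$. By scaling, the failure probability is therefore at most some $p(\epsilon)$ that tends to $0$ with $\epsilon$. Choose $p(\epsilon)\le2^{-q-1}$. Then $\EX[X_\sigma^{-q}]\le\sum_ip(\epsilon)^i(\epsilon r_i)^{-q}\le Cr^{-q}$, and \eqref{eq:hull} bounds the hull.

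(b) Let $\sigma=\inf\{t:\sin(X_t/2)\ge1-t\}$. If $\sigma>1-\delta$, then $X$ stays within $O(\delta)$ of $0$ or $2\pi$ during $[1-2\delta,1-\delta]$. In each time interval of length $\delta^2$ it leaves this region with probability bounded below. Hence $\PR[\sigma>1-\delta]\le Ce^{-1/(C\delta)}$, and $(1-\sigma)^{-1}$ has all moments. Conclude by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Curves with distinct endpoints}

The following theorem combines \cite{KL,PW,Wu,BPW,Zhan,AHSY,FLPW}. See \cite{FLPW} for the full range of $\kappa$.

\begin{theorem}\label{thm:known}
Let $\kappa\in(0,8)$. In a polygon, each link pattern $\alpha$ with all valences equal to one has a unique global $\alpha$-$\SLE_\kappa$. The pure partition functions $\cZ_\alpha(\xi_1,\dots,\xi_{2N})$ are smooth, positive, linearly independent and M\"obius covariant with weights $h$. They are bounded by $C\prod_{i<j}\max(|\xi_i-\xi_j|^{q},|\xi_i-\xi_j|^{-q})$ for some $C$ and $q$, and they satisfy
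\begin{equation}\label{eq:bpz2}
\frac\kappa4\,\partial_i^2\cZ_\alpha=\sum_{j\ne i}\Big(\frac{\partial_j}{\xi_i-\xi_j}+\frac h{(\xi_i-\xi_j)^2}\Big)\cZ_\alpha .
\end{equation}
If $\{i,i+1\}\notin\alpha$, then $(\xi_{i+1}-\xi_i)^{2h}\cZ_\alpha\to0$ as $\xi_i$ and $\xi_{i+1}$ merge. Until its hull reaches another marked point, the curve from $\xi_i$ is $\SLE_\kappa$ weighted by $\prod_{j\ne i}g_t'(\xi_j)^h\,\cZ_\alpha(g_t(\xi_1),\dots,W_t,\dots,g_t(\xi_{2N}))$.
\end{theorem}

\section{Fused pure partition functions}\label{sec:cft}

Fix $\kappa\in(0,8)$ and write $\cZ=\cZ_{\imath(\alpha)}$. For any partition of the indices into consecutive blocks, define $F$ from $\cZ$ as in \eqref{eq:F}. Substitution in \eqref{eq:bpz2} gives, for $i$ in a block $I$,
\begin{equation}\label{eq:Feq}
\frac\kappa4\,\partial_i^2F+\sum_{j\in I\setminus\{i\}}\frac{\partial_iF-\partial_jF}{\xi_i-\xi_j}=\mathcal T_I(\xi_i)F,
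\end{equation}
where
\[
\mathcal T_I(z)=\sum_{j\notin I}\Big(\frac{\partial_j}{z-\xi_j}+\frac h{(z-\xi_j)^2}\Big)+\frac2\kappa\sum_{J\ne I}\ \sum_{j<l\text{ in }J}\frac1{(z-\xi_j)(z-\xi_l)} .
\]

\subsection{Analyticity under fusion}

By \eqref{eq:bpz2} and induction on the order, every derivative of $\cZ$ is a combination of the square-free derivatives $\partial_S\cZ=\prod_{j\in S}\partial_j\cZ$. The coefficients are polynomials in the $(\xi_i-\xi_j)^{-1}$. So the vector $(\partial_S\cZ)_S$ solves a closed first-order linear system with holomorphic coefficients (compare \cite{CHW}). Integrating it along segments shows that $\cZ$ is analytic, and that it continues along every path in $\mathbb C^{2N}$ on which the coordinates stay distinct.

\begin{lemma}\label{lem:wall}
Suppose that $\{i,i+1\}$ is not a link. Near any real point at which $\xi_i=\xi_{i+1}$ and the other inequalities are strict, $F=(\xi_{i+1}-\xi_i)^{-2/\kappa}\cZ$ extends to a holomorphic function that is symmetric in $\xi_i$ and $\xi_{i+1}$.
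\end{lemma}

\begin{proof}
By translation invariance take $\xi_{i+1}=-\xi_i=u/2$, and let $y$ denote the other variables. Put $\zeta=u^2$, $\vartheta=\zeta\partial_\zeta$ and $\lambda=\frac12-\frac4\kappa<0$. We use \eqref{eq:Feq} with $\{i,i+1\}$ as the only nontrivial block, and replace $\partial_i+\partial_{i+1}$ by $-\sum_j\partial_{y_j}$. The sum of equations $i$ and $i+1$ reads
\[
\vartheta^2F=\lambda\,\vartheta F+\zeta\,\mathcal QF,
\]
where $\mathcal Q$ is a second-order operator in $y$. Each remaining equation expresses $\partial_{y_j}^2F$ through $F$, $\vartheta F$ and first derivatives in $y$. All coefficients are even in $u$, hence holomorphic in $(\zeta,y)$ near $\zeta=0$.

Give $\vartheta$ weight $3$ and $\partial_{y_j}$ weight $2$. The two rewriting rules lower the weight. Hence the vector $\mathbf F=(\partial_SF,\vartheta\partial_SF)_S$, where $S$ runs over sets of $y$-variables, satisfies $\vartheta\mathbf F=A(\zeta,y)\mathbf F$ with $A$ holomorphic and
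\[
A(0,y)=\begin{pmatrix}0&1\\0&\lambda\end{pmatrix}\otimes\mathrm{Id}.
\]
This is a Fuchsian singularity whose residue is constant and diagonalizable. By the Frobenius method,
\[
\mathbf F=P(\zeta,y)\big(\zeta^\lambda\mathbf v(y)+\mathbf w(y)+E(y)\mathbf v(y)\log\zeta\big).
\]
Here $P,E,\mathbf v,\mathbf w$ are holomorphic, $P(0,y)=\mathrm{Id}$, and $\mathbf v$ and $\mathbf w$ lie in the eigenspaces for $\lambda$ and $0$. (The matrix $E$ vanishes unless $\lambda$ is an integer.) Thus $\zeta^{-\lambda}\mathbf F\to\mathbf v$ as $\zeta\downarrow0$, locally uniformly in complex $y$. It follows that $\mathbf v=(\partial_Sv,\lambda\partial_Sv)_S$, where $v=\lim\zeta^{-\lambda}F=\lim u^{2h}\cZ$. By Theorem~\ref{thm:known}, $v=0$. So $F$ is holomorphic in $(\zeta,y)$.
\end{proof}

\begin{proposition}\label{prop:analytic}
Let $U_1,\dots,U_p$ be disjoint complex discs centered at $x_1<\dots<x_p$. Then $F_\alpha$ extends to a holomorphic function on $\prod_kU_k^{s_k}$ that is symmetric in each block.
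\end{proposition}

\begin{proof}
Regard $F_\alpha$ as a germ on the space of configurations of $s_k$ distinct unordered points in each $U_k$. It continues along every path. The fundamental group of this space is a product of braid groups. It is generated by half-turns of neighboring real points of one block, and these can be performed when the two points are close. By Lemma~\ref{lem:wall} they preserve the germ. So $F_\alpha$ is single-valued, symmetric and holomorphic off the hyperplanes $\{\xi_i=\xi_j\}$.

The points that lie on a given hyperplane and on no other form a connected set. The negative Laurent coefficients of $F_\alpha$ in $\xi_i-\xi_j$ are holomorphic on this set. By Lemma~\ref{lem:wall} and symmetry they vanish on an open subset, hence everywhere. The remaining singular set has codimension two and is removable.
\end{proof}

\subsection{CFT properties (Theorem~\ref{thm:B})}

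Proposition~\ref{prop:analytic} defines $\cZ_\alpha$. Property (COV) follows from the covariance of $\cZ_{\imath(\alpha)}$ and the identity $h_s=sh+s(s-1)/\kappa$. Properties (POS) and (SLE) are proved at the end of Section~\ref{sec:global}.

\begin{proof}[Proof of \textup{(PDE)}]
Fix the block $I=I_j$ and label it $\{1,\dots,s\}$. Translate so that $x_j=0$, collapse every other block $I_k$ to $x_k$, and call the resulting function $F$. The same identity for $h_s$ shows that $\mathcal T_I(z)$ becomes $\sum_{m\ge2}z^{m-2}\cL_{-m}$. Put $\theta=4/\kappa$ and consider the Dunkl operators
\[
\mathsf D_i=\partial_i+\theta\sum_{l\in I\setminus\{i\}}\frac{1-\sigma_{il}}{\xi_i-\xi_l},
\]
where $\sigma_{il}$ exchanges $\xi_i$ and $\xi_l$. They commute \cite{DX}, and $[\mathsf D_l,\xi_i]=-\theta\sigma_{il}$ for $l\ne i$. As $F$ is symmetric, \eqref{eq:Feq} and translation invariance say that
\begin{equation}\label{eq:dunkl}
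\mathsf D_i^2F=\theta\,\mathcal T_I(\xi_i)F,\qquad \sum_{i\in I}\mathsf D_iF=\cL_{-1}F .
\end{equation}

For $J\subset I$, let $\ell_J$ apply $\prod_{l\in J}\mathsf D_l$ and then set $\xi_1=\dots=\xi_s=0$. By symmetry $f_{|J|}\coloneqq\ell_JF$ depends only on $|J|$, and $f_0=\cZ_\alpha$. For $i\notin J$ and any function $\Phi$, the commutation relation gives $\ell_J(\xi_i\Phi)=-\theta\sum_{l\in J}\ell_{J\setminus\{l\}}\Phi$. Therefore
\[
\ell_J(\xi_i^kF)=(-\theta)^k\,\frac{|J|!}{(|J|-k)!}\,f_{|J|-k}\qquad(k\le|J|),
\]
and the left side vanishes for $k>|J|$.

Apply $\ell_{\{1,\dots,r\}}$ to the second equation of \eqref{eq:dunkl}. The terms with $i>r$ give $(s-r)f_{r+1}$. The $r$ other terms contain $\mathsf D_i^2$ and are evaluated by the first equation. We obtain, for $0\le r\le s$,
\[
(s-r)f_{r+1}=\sum_{m=1}^{r+1}(-\theta)^{m-1}\frac{r!}{(r+1-m)!}\,\cL_{-m}f_{r+1-m},
\]
where the left side is zero for $r=s$. With $\hat f_k=f_k/k!$, this is the recursion of \cite{BDIZ}:
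\[
k(s+1-k)\,\hat f_k=\sum_{m=1}^k(-\theta)^{m-1}\cL_{-m}\hat f_{k-m},\qquad 1\le k\le s+1 .
\]
Solving for $\hat f_1,\dots,\hat f_s$ and substituting into the equation for $k=s+1$ gives (PDE).
\end{proof}

\begin{proof}[Proof of \textup{(LIN)}]
Suppose that a real combination $F$ of the $F_\alpha$ vanishes when all blocks are collapsed. Let $F^{(k)}$ be its restriction to the set where $I_{k+1},\dots,I_p$ are collapsed, so that $F^{(0)}=0$. Assume that $F^{(k-1)}=0$ but $F^{(k)}\neq0$. Expand $F^{(k)}$ in the variables $\xi_i-x_k$, $i\in I_k$, and let $P$ be the lowest nonzero homogeneous part. It is symmetric and has positive degree.

Comparing degrees in \eqref{eq:Feq} and in the translation identity gives $\mathsf D_i^2P=0$ and $\sum_i\mathsf D_iP=0$. So all power sums of the $\mathsf D_i$ annihilate $P$, and hence $P(\mathsf D)P=0$ for fixed real values of the other variables. But the pairing $(P,Q)\mapsto P(\mathsf D)Q(0)$ is positive definite for $\theta\ge0$ \cite{DX}, a contradiction. Thus $F=F^{(p)}=0$. The claim follows because the functions $\cZ_{\imath(\alpha)}$ are linearly independent.
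\end{proof}

\section{Global multiple $\SLE_\kappa$: existence and uniqueness}\label{sec:global}

We prove a stronger statement than Theorem~\ref{thm:A}, which is suited to induction and is needed in Section~\ref{sec:bulk}. For a curve $\gamma$ started at a marked point, $\Omega_\gamma$ denotes the component of $\Omega\setminus\gamma$ adjacent to all the other marked points. Patterns are carried from $\Omega$ to $\Omega_\gamma$ by letting $\gamma$ grow continuously.

For a pattern in a circle domain, let $d$ be the least distance between marked points. Let $w$ be the largest absolute increment of $\arg(z-o)$ between the two ends of a link, where $o$ runs over the centers of the removed discs. If there are none, $w=0$.

\begin{proposition}\label{prop:main}
Under \eqref{eq:range}, every pattern $\alpha$ has a unique global $\alpha$-$\SLE_\kappa$, denoted $\PR_\alpha$. There are measurable functions $Z_\alpha(\Omega)\in(0,\infty)$, conformally covariant with weight $h_{s_x}$ at each marked point $x$, with the following properties.
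\begin{itemize}[leftmargin=4.6em]
\item[\textup{(MARG)}] Let $\Omega=\bH\setminus A$ with $A$ compact and $\infty$ unmarked, and let $x\in\bR\setminus A$ have valence one. The curve $\gamma$ from $x$, stopped at a stopping time $\sigma$, has density
\[
e^{\frac c2\lm_\bH(\gamma_\sigma,A)}\,Z_\alpha(\Omega_{\gamma_\sigma})/Z_\alpha(\Omega)
\]
with respect to $\SLE_\kappa$ in $(\bH;x,\infty)$, on the event that its hull is bounded and stays away from $A$ and from the other marked points.
\item[\textup{(BND)}] Fix $N$ and a compact family of circle domains. There is $q=q(N,\kappa)$ such that $Z_\alpha\le C_\chi\,d^{-q}e^{-\chi w}$ for every $\chi>0$. If $d$ is bounded below and $\alpha$ can be drawn with bounded total length, then $Z_\alpha$ is bounded below.
\end{itemize}
\end{proposition}

The proof is by induction on $\sum_x(s_x-1)$. Section~\ref{sec:base} treats the initial case and Section~\ref{sec:step} the inductive step.

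\subsection{Cutting and gluing}

Let $v$ be a marked point, and let $e$ be the leftmost link at $v$, oriented away from $v$. For an initial segment $\gamma$ of $\eta_e$, let $\alpha'$ be the following pattern in $\Omega_\gamma$. The link $e$ starts at the tip of $\gamma$, and the other links at $v$ start at the prime end $v^+$ to the right of $\gamma$. If $s_v=1$, then $\alpha'=\alpha$.

\begin{lemma}\label{lem:cut}
\textup{(i)} Let $\eta$ be an $\alpha$-$\SLE_\kappa$. Let $\gamma$ be $\eta_e$ up to a positive stopping time of its own filtration, before it has reached another marked point or separated two of them. Given $\gamma$, the remaining curves form an $\alpha'$-$\SLE_\kappa$ in $\Omega_\gamma$.

\textup{(ii)} Conversely, suppose that random curves $\eta$ satisfy this conclusion when $\gamma$ is $\eta_e$ stopped on leaving $B(v,\epsilon)$, for a sequence $\epsilon\to0$. Then $\eta$ is an $\alpha$-$\SLE_\kappa$.
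\end{lemma}

\begin{proof}
We work in a circle domain. All subdomains below have locally connected boundaries, so the inclusions between them extend continuously to prime ends.

(i) If $s_v\ge2$, the crosscut belonging to the next link at $v$ shields the boundary arc to the right of $v$ from $\eta_e$. So $v^+$ is a prime end of $\Omega_\gamma$. It differs from the tip, because $\eta_e$ does not return to $v$.

For $j\ne e$, the domain $D_j$ is connected, avoids $\gamma$, and reaches a marked point other than $v$. Hence $D_j\subset\Omega_\gamma$, and $D_j$ is also the domain of $\eta_j$ in the new configuration. By the Markov property of $\SLE_\kappa$ in $D_e$, the rest of $\eta_e$ is conditionally an $\SLE_\kappa$ in the component $D_e^\gamma$ of $D_e\setminus\gamma$ adjacent to its target. This is its new domain. By (P), no curve visits the new marked point at an intermediate time.

(ii) By (P), no curve visits a marked point at an intermediate time. For $j\ne e$ the resampling property is immediate. The domains $D_e^\gamma$ increase as $\epsilon\to0$, so they lie in one component $D_e$ of the complement of the other curves.

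After its first instant, $\eta_e$ is thus a curve in the prime end closure of $D_e$. Its limit set at the first instant is connected and lies over $v$. The prime ends over $v$ form a totally disconnected set, so the limit is a single prime end. Map $D_e$ to $\bH$ so that $\eta_e$ runs from $0$ to $\infty$. Given the other curves, mapping out $\gamma$ and recentering produces a standard $\SLE_\kappa$. By \eqref{eq:hull}, this curve converges uniformly to the image of $\eta_e$ as $\epsilon\to0$.
\end{proof}

\subsection{Distinct endpoints}\label{sec:base}

Suppose that all valences equal one. If $\Omega$ is simply connected, Proposition~\ref{prop:main} follows from Theorem~\ref{thm:known} and \eqref{eq:coord}, with $Z_\alpha=\cZ_\alpha$. So let $\Omega$ be multiply connected and $\kappa\le4$. In particular $h>0$.

A \emph{tube system} $T$ consists of disjoint simply connected subdomains $T_j$, with $T_j$ agreeing with $\Omega$ near $a_j$ and $b_j$. Let $[T]$ be the set of systems of simple arcs $\eta_j\subset T_j$ from $a_j$ to $b_j$. Each $[T]$ is open and lies in one isotopy class. Each point of $[T]\cap[T']$ lies in some $[T'']$ with $T_j''\subset T_j\cap T_j'$. Following \cite{Law11,JL}, we set on $[T]$
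\begin{equation}\label{eq:Q}
Q_\Omega(\ud\eta)=e^{-\frac c2\lm_\Omega(\eta,\,\Omega\setminus T)}\prod_j\mu_{T_j}(\ud\eta_j),
\end{equation}
where $\eta$ and $T$ also stand for the unions. By \eqref{eq:restr} these formulas are consistent. They define a $\sigma$-finite, conformally covariant measure. Sorting the loops by whether they meet $\eta_{<N}=(\eta_1,\dots,\eta_{N-1})$ gives
\begin{equation}\label{eq:cascade}
Q_\Omega(\ud\eta)=Q_\Omega(\ud\eta_{<N})\,Q_{\Omega\setminus\eta_{<N}}(\ud\eta_N),
\end{equation}
for any ordering of the links. We put $Z_\alpha=Q_\Omega(\alpha)$.

To bound $Z_\alpha$ we lift to the universal cover $\widetilde\Omega$, as Lawler \cite{Law11} did for the annulus. Let $\Lambda(\Omega)$ be the mass of the non-contractible Brownian loops. It is bounded on compact families of circle domains, because the diameters of such loops are bounded below.

\begin{lemma}\label{lem:cover}
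Let $\tilde a,\tilde b$ be lifts of distinct boundary points $a,b$. The arcs from $a$ to $b$ whose lift joins $\tilde a$ to $\tilde b$ have $Q_\Omega$-mass at most $e^{|c|\Lambda(\Omega)/2}H_{\widetilde\Omega}(\tilde a,\tilde b)^h$.
\end{lemma}

\begin{proof}
Identify $(\widetilde\Omega;\tilde a,\tilde b)$ with $(\bH;0,\infty)$, and let $\tilde\eta$ be the lift of $\eta$. The loop measure of $\widetilde\Omega$ is obtained by summing over all lifts of the contractible loops of $\Omega$. For such a loop $\ell$, let $k(\ell)$ be the number of its lifts that meet $\tilde\eta$, and put $J=\int(k(\ell)-1)^+\,\ud\lm_\Omega$. Applying \eqref{eq:restr} to the lift of a tube gives
\[
Q_\Omega(\ud\eta)=\mathbf 1_S\,e^{\frac c2(J-\Lambda_\eta)}\,\mu_{\widetilde\Omega}(\ud\tilde\eta).
\]
Here $S$ is the event that $\tilde\eta$ is disjoint from its other translates under the deck group, and $\Lambda_\eta\le\Lambda(\Omega)$ is the mass of the non-contractible loops meeting $\eta$. This settles the case $c\le0$. For $c>0$ it suffices to prove that $\EX[\mathbf 1_Se^{cJ/2}]\le1$ when $\tilde\eta$ is a chordal $\SLE_\kappa$.

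Let $A_t$ be the closure of the union of the other translates of $\tilde\eta_t=\tilde\eta[0,t]$, and let $S_t=\{\tilde\eta_t\cap A_t=\emptyset\}$. The translates accumulate only on the limit set of the deck group. So on $S_t$, the domain $\bH\setminus A_t$ is simply connected and agrees with $\bH$ near $0$ and $\infty$. For $u\le t$, on the event $S_u\cap\{\tilde\eta_t\cap A_u=\emptyset\}$, formula \eqref{eq:restr} gives
\[
\Phi(t,u)\coloneqq\EX\Big[\mathbf 1\{\tilde\eta\cap A_u=\emptyset\}\,e^{\frac c2\lm_{\bH\setminus\tilde\eta_t}(\tilde\eta,A_u)}\,\Big|\,\tilde\eta_t\Big]
=\bigg(\frac{H_{\bH\setminus(\tilde\eta_t\cup A_u)}(\tilde\eta(t),\infty)}{H_{\bH\setminus\tilde\eta_t}(\tilde\eta(t),\infty)}\bigg)^h .
\]
This is nonincreasing in $u$, and $\Phi(0,0)=1$.

Take $0=t_0<\dots<t_m<t_{m+1}=\infty$, and let $J_i$ be the mass of the loops that avoid $\tilde\eta_{t_i}$ and meet both $\tilde\eta_{t_{i+1}}$ and $A_{t_i}$. Since $\Phi(t_{i+1},t_{i+1})\le\Phi(t_{i+1},t_i)$, the sequence
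\[
\mathbf 1_{S_{t_i}}\,e^{\frac c2(J_0+\dots+J_{i-1})}\,\Phi(t_i,t_i),\qquad 0\le i\le m,
\]
is a supermartingale. Hence $\EX[\mathbf 1_S\,e^{\frac c2(J_0+\dots+J_m)}]\le1$. As the partition is refined, $\sum_iJ_i$ increases to the mass $J'$ of the loops that meet $\tilde\eta$, but are met strictly earlier by another translate.

Almost no loop is first met by $\tilde\eta$ and by another translate at the same time. Indeed, by the bubble decomposition \cite{LW}, the loops first met by $\tilde\eta$ at time $t$ are Brownian bubbles at $\tilde\eta(t)$, and these avoid the countably many other translates of that point. So of the $k(\ell)$ lifts of $\ell$ that meet $\tilde\eta$, all but the earliest are counted in $J'$. Thus $J'=J$, and monotone convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} for distinct endpoints]
\emph{Upper bound.} We apply \eqref{eq:cascade} repeatedly, and Lemma~\ref{lem:cover} in the components of $\Omega\setminus\eta_{<j}$. The curves are attached to the boundary. So the universal cover of such a component is a subdomain of $\widetilde\Omega$, and its $\Lambda$ is at most $\Lambda(\Omega)$. The class $\alpha$ determines where the lift of $\eta_j$ ends, and $H_{\widetilde\Omega}\le H_\Omega\le Cd^{-2}$. Hence
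\[
Z_\alpha\le Cd^{-2h(N-1)}\sup_{\eta\in\alpha}H_{D_N}(a_N,b_N)^h\le Cd^{-2hN}.
\]

Suppose that $w\ge10$, and order the links so that link $N$ and the center $o$ realize $w$. A branch of $\log(z-o)$ maps $D_N$ conformally onto a domain of area at most $C$, in which the heights of $a_N$ and $b_N$ differ by $w$. Fix a small $\delta$. Let $U_a$ and $U_b$ be the components of $D_N\cap B(a_N,\delta)$ and $D_N\cap B(b_N,\delta)$ adjacent to $a_N$ and $b_N$. The height varies by less than $1$ on each.

The Poisson kernel of $D_N$ with pole $b_N$ is at most that of $\Omega$, so by the maximum principle it is at most $C$ outside $U_b$. By the Ahlfors--Beurling estimate \cite[Theorem~IV.6.1]{GM} and the area bound, Brownian motion from $U_a$ reaches $U_b$ inside $D_N$ with probability at most $Ce^{-w^2/C}$. Taking the normal derivative at $a_N$ gives $H_{D_N}(a_N,b_N)\le Ce^{-w^2/C}$. This proves the upper bound in (BND).

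\emph{Lower bound.} Only finitely many classes have bounded length. By compactness it suffices to treat one class and small perturbations of one marked domain. Fix a tube system and a thinner one inside it. With probability bounded below, independent $\SLE_\kappa$ curves in the tubes stay in the thinner tubes. On this event the loop term in \eqref{eq:Q} is bounded.

\emph{Existence.} Let $\PR_\alpha$ be the restriction of $Q_\Omega/Z_\alpha$ to $\alpha$. Since $D_N$ is simply connected, replacing $\eta_N$ by any other crosscut of $(D_N;a_N,b_N)$ preserves the class, and $Q_{D_N}=\mu_{D_N}$. So \eqref{eq:cascade} is the resampling property.

\emph{Uniqueness.} Let $\PR$ be an $\alpha$-$\SLE_\kappa$ and $[T]\subset\alpha$. Let $\PR'$ be the restriction of $e^{\frac c2\lm_\Omega(\eta,\Omega\setminus T)}\,\PR$ to $[T]$. The loop mass here equals $\lm_{D_j}(\eta_j,D_j\setminus T_j)$ plus a function of the other curves. By \eqref{eq:restr}, $\PR'$ is therefore unchanged when $\eta_j$ is replaced by an independent $\SLE_\kappa$ in $T_j$. Doing this for all $j$ shows that the $\sigma$-finite measure $\PR'$ is a multiple of $\prod_j\mu_{T_j}$. So $\PR$ is a constant multiple of $Q_\Omega$ on $[T]$. The constants agree on overlapping sets $[T]$, and $\alpha$ is connected. Hence $\PR=\PR_\alpha$.

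\emph{Property \textup{(MARG)}.} Say $x=a_1$, and let $\eta'$ be the system that remains after $\gamma=\gamma_\sigma$ is removed. On $[T]$, decompose $\mu_{T_1}$ by \eqref{eq:coord}, and use
\[
\lm_\bH(\gamma,\bH\setminus T_1)-\lm_\Omega(\eta,\Omega\setminus T)=\lm_\bH(\gamma,A)-\lm_{\Omega_\gamma}(\eta',\Omega\setminus T).
\]
This gives $Q_\Omega(\ud\eta)=e^{\frac c2\lm_\bH(\gamma,A)}\,\SLE_\kappa(\ud\gamma)\,Q_{\Omega_\gamma}(\ud\eta')$. Now integrate over $\eta'$.
\end{proof}

\subsection{Fusing one more curve}\label{sec:step}

\begin{proof}[Proof of Proposition~\ref{prop:main}: inductive step]
Let $v$ be the first point in the list $a_1,b_1,a_2,\dots$ that has valence $s\ge2$. Put $\rho=2(s-1)$ and define $e$ and $\alpha'$ as in Lemma~\ref{lem:cut}. The proposition holds for $\alpha'$.

Map the circle domain to $\Omega=\bH\setminus A$ by a M\"obius map that sends $v$ to $0$, has derivative of modulus one there, and sends the midpoint of the longest unmarked arc of the same circle to $\infty$. Let $r=d/C_0$, with $C_0$ so large that $A$ and the other marked points lie outside $B(0,100r)$.

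\emph{Step 1: a martingale.} Let $\gamma\subset\overline{B(0,r)}$ be a Loewner curve from $0$, with Loewner map $g$. Let $W$ and $V$ be the images of the tip and of $0^+$, and assume that $X=V-W>0$. Set
\[
M(\gamma)=e^{\frac c2\lm_\bH(\gamma,A)}\,X^{-\rho/\kappa}\,Z_{\alpha'}(\Omega_\gamma),
\]
where $g$ is the coordinate at both the tip and $0^+$. Continue $\gamma$ according to $\PR_{\alpha'}$ in $\Omega_\gamma$, up to a stopping time $\sigma$ no later than the exit from $B(0,r)$. The continuation does not swallow $0^+$, which is linked to a point outside this disc. Neither does $\SLE_\kappa(\rho)$ with force point $0^+$. So (MARG) and \eqref{eq:R} show that
\begin{equation}\label{eq:mart}
\text{the continuation is $\SLE_\kappa(\rho)$ weighted by }M(\gamma_\sigma)/M(\gamma).
\end{equation}
In particular $M(\gamma)=\EX^\rho[M(\gamma_\sigma)]$, where $\EX^\rho$ refers to $\SLE_\kappa(\rho)$.

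\emph{Step 2: two-sided bounds.} The maps $g$ extend conformally outside $B(0,r)$. So the domains $\bH\setminus g(A)$ form a precompact family with analytic boundaries. By normal families and reflection, they are mapped to circle domains with bounded distortion up to the boundary. The least distance between marked points is at least $X/C$, and $w$ changes by $O(1)$. The loop term is bounded. Hence (BND) for $\alpha'$ gives $M\le C_\chi X^{-q'}e^{-\chi w}$, where $q'=q+\rho/\kappa$.

Now let $\gamma\subset\overline{B(0,r/10)}$, and take $\sigma$ from Lemma~\ref{lem:sep}(a) with radius $r/10$ and exponent $q'$. By \eqref{eq:hull}, $\gamma_\sigma\subset B(0,r)$. Therefore
\begin{equation}\label{eq:twosided}
\delta\le M(\gamma)\le C_\chi\,d^{-q'}e^{-\chi w},
\end{equation}
however small $X$ is. For the lower bound, note that $X_\sigma\ge r/C$ with probability at least $1/2$, and apply the lower bound for $\alpha'$ on this event. The constant $\delta>0$ is uniform under the conditions stated in (BND).

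\emph{Step 3: existence.} Let $\tau_\epsilon$ be the exit time from $B(0,\epsilon)$, and $\tau=\tau_{r/10}$. Start $\SLE_\kappa(\rho)$ from $W_0=V_0=0$. By Steps 1 and 2, $M(\gamma_{\tau_\epsilon})$, $0<\epsilon\le r/10$, is a bounded martingale. Define
\[
Z_\alpha(\Omega)=\EX^\rho[M(\gamma_\tau)].
\]
Sample $\gamma_\tau$ from $\SLE_\kappa(\rho)$ weighted by $M(\gamma_\tau)/Z_\alpha$, and then sample the remaining curves from $\PR_{\alpha'}$ in $\Omega_{\gamma_\tau}$. Call the resulting law $\PR_\alpha$.

Given $\gamma_{\tau_\epsilon}$, the remaining curves have law $\PR_{\alpha'}$ in $\Omega_{\gamma_{\tau_\epsilon}}$. Indeed, the two laws agree up to time $\tau$ by \eqref{eq:mart}, and afterwards by Lemma~\ref{lem:cut}(i) and uniqueness for $\alpha'$. By Lemma~\ref{lem:cut}(ii), $\PR_\alpha$ is an $\alpha$-$\SLE_\kappa$.

\emph{Step 4: uniqueness.} Let $\PR$ be any $\alpha$-$\SLE_\kappa$. By Lemma~\ref{lem:cut}(i), given $\gamma_{\tau_\epsilon}$ the remaining curves have law $\PR_{\alpha'}$. By \eqref{eq:twosided}, the measure $M(\gamma_\tau)^{-1}\PR$ is finite; normalize it. Under this law, by \eqref{eq:mart}, the curve evolves as $\SLE_\kappa(\rho)$ between $\tau_\epsilon$ and $\tau$.

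As $\epsilon\to0$, the quantities $\tau_\epsilon$, $W_{\tau_\epsilon}$ and $V_{\tau_\epsilon}$ tend to $0$ uniformly. So up to time $\tau$, the process $Y$ is a Brownian motion from $0$, and $X$ is a positive solution of \eqref{eq:bessel} with $X_{0+}=0$. Such a solution is determined by $Y$. Hence $\gamma_\tau$ is $\SLE_\kappa(\rho)$ under the reweighted law, and $\PR=\PR_\alpha$.

\emph{Step 5: the partition function.} Property (BND) follows from \eqref{eq:twosided}. By backward martingale convergence and Blumenthal's zero-one law, $M(\gamma_{\tau_\epsilon})\to Z_\alpha$ almost surely. The loop term tends to zero, so
\begin{equation}\label{eq:limit}
X_{\tau_\epsilon}^{-\rho/\kappa}\,Z_{\alpha'}(\Omega_{\gamma_{\tau_\epsilon}})\longrightarrow Z_\alpha(\Omega)\qquad\PR_\alpha\text{-almost surely.}
\end{equation}
The same holds along all times $t\downarrow0$. By uniqueness, $\PR_\alpha$ is conformally invariant. A change of coordinate $f$ at $v$ multiplies $X$ by $|f'(v)|+o(1)$, and $h+h_{s-1}+\rho/\kappa=h_s$. So \eqref{eq:limit} shows that $Z_\alpha$ is covariant with the stated weights, and \eqref{eq:limit} is then valid in any coordinates.

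\emph{Step 6: property \textup{(MARG)}.} Now let $\Omega=\bH\setminus A$ and $x$ be as in (MARG), and let $\beta$ be the stopped curve from $x$. We may assume that $\beta$ stays in a fixed hull disjoint from $A$ and from the other marked points. For small $\epsilon$, (MARG) for $\alpha'$ shows that given $\gamma_{\tau_\epsilon}$, the density of $\beta$ with respect to $\SLE_\kappa$ is
\[
\psi_\epsilon=e^{\frac c2\lm_\bH(\beta,\,A\cup\gamma_{\tau_\epsilon})}\ \frac{Z_{\alpha'}\big((\Omega_\beta)_{\gamma_{\tau_\epsilon}}\big)}{Z_{\alpha'}(\Omega_{\gamma_{\tau_\epsilon}})}>0 .
\]
Under the product of the law of $\gamma$ with $\SLE_\kappa$, these densities form a backward martingale. They therefore converge in $L^1$ as $\epsilon\to0$.

By Lemma~\ref{lem:cut}(i) and Step 4, given $\beta$ the remaining curves have law $\PR_\alpha$ in $\Omega_\beta$. So \eqref{eq:limit} applies to both the numerator and the denominator. It does so also under the product law, because $\psi_\epsilon>0$. The limit is thus $e^{\frac c2\lm_\bH(\beta,A)}Z_\alpha(\Omega_\beta)/Z_\alpha(\Omega)$, and this is the density of $\beta$.
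\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and end of the proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:A} is the simply connected case of Proposition~\ref{prop:main}. We claim that $Z_\alpha(\bH)=\cZ_\alpha$. By \eqref{eq:F},
\[
\cZ_{\alpha'}(\dots,W,V,\dots)=X^{\rho/\kappa}\,F_\alpha(\dots,W,V,\dots,V,\dots),
\]
and $F_\alpha$ is continuous at $X=0$. So the claim follows by induction from \eqref{eq:limit}. It gives (POS). Property (SLE) follows from (MARG), Step 3 and Girsanov's theorem.
\end{proof}

\section{Interior vertices: existence and classification}\label{sec:bulk}

Fix $\kappa\le4$ and a network $G$ with $n\ge1$ interior vertices; the case $n=0$ is Theorem~\ref{thm:A}. Each $z_k$ has valence $s_k\ge2$. Put $\rho_k=2(s_k-1)$.

\subsection{Slits and their martingale}

Choose distinct edges $e_1,\dots,e_n$ with $e_k$ incident to $z_k$. In the disc, take the edge leading to the parent in a spanning forest rooted on the boundary. On the sphere, do the same in a spanning tree rooted at an end of an edge outside the tree, and give that edge to the root.

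For each $k$ we use a M\"obius coordinate in which $z_k=0$. In the disc we put $\infty$ outside $\overline D$. On the sphere we put $\infty$ at a vertex that is not an end of $e_k$.

Parametrize $e_k$ from $z_k$ by logarithmic capacity, and let $\gamma^k_t$ be the slit traced during $[-\infty,t]$. Let $g^k_t(z)\sim e^{-t}z$ map its complement onto $\{|z|>1\}$. Fix disjoint closed discs $B_k\subset D$ around the $z_k$. Fix $t_*$ so negative that every slit with $t\le t_*+1$ lies in the concentric disc $\frac1{10}B_k$.

Fix a value of $\arg z$ at the far end of $e_k$, and continue it along $e_k$. Define
\begin{equation}\label{eq:lift}
W^k_t=\Big(\arg z+\operatorname{Im}\log\frac{e^tg^k_t(z)}z\Big)\Big|_{z=\gamma^k(t)},
\end{equation}
where the logarithm vanishes at $\infty$. This is a continuous real lift of the whole-plane driving function. Let $V^k_t\in(W^k_t,W^k_t+2\pi)$ be the angle of $g^k_t(z_k)$. Define $X^k$ and $Y^k$ as in Section~\ref{sec:sle}, with $s=s_k$. By the Loewner equation they satisfy the radial equation in \eqref{eq:bessel}. Since solutions contract exponentially, $Y^k$ on $(-\infty,t]$ determines $X^k$. It thus determines $W^k$ and the slit \cite[Section~4.3]{Law05}.

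For $\bt=(t_1,\dots,t_n)$ let $\Omega_\bt=D\setminus\bigcup_k\gamma^k_{t_k}$. The rest of the network defines a pattern $\alpha_\bt$ in $\Omega_\bt$. On the $k$th slit, the tip has valence one and $z_k$ has valence $s_k-1$.

\begin{lemma}\label{lem:twist}
Fix simple slits in the discs $\frac1{10}B_k$. The patterns in $\Omega_\bt$ that complete them to elements of $X^G$ correspond bijectively, through \eqref{eq:lift}, to the real lifts $(W^1_{t_1},\dots,W^n_{t_n})$ of the angles of the tips.
\end{lemma}

\begin{proof}
By the Schoenflies theorem a completion exists. Two completions differ by a mapping class of $\Omega_\bt$ that becomes trivial when each slit is replaced by the puncture $z_k$. These classes are exactly the products of Dehn twists around the slits \cite[Proposition~3.19]{FM}. By our choice of $\infty$, the twist around the $k$th slit changes $W^k$ by $\pm2\pi$ and leaves the other $W^l$ unchanged.
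\end{proof}

So the $\sigma$-algebra $\cF_\bt$ generated by the slits and by $\alpha_\bt$ is the one generated by the paths $(Y^k_t)_{t\le t_k}$.

For a loop $\ell$ on the sphere, let $k_\bt(\ell)$ be the number of components of $\hC\setminus\Omega_\bt$ that it meets. Let $k_B(\ell)$ be the same number with the slits replaced by the discs $B_k$. Put
\[
L_\bt=\int\big[(k_\bt(\ell)-1)^+-(k_B(\ell)-1)^+\big]\,\ud\lm_{\hC}(\ell).
\]
The integrand vanishes unless, for some $k$, the loop avoids $\gamma^k_{t_k}$ and meets both $B_k$ and $\partial D\cup\bigcup_{l\ne k}B_l$. The map $1/g^k_{t_k}$ sends these loops to loops in the unit disc with diameter bounded below. So $L_\bt$ is bounded, uniformly in the slits, for $\bt$ in compact sets. Define
\[
M_\bt=e^{\frac c2L_\bt}\,Z_{\alpha_\bt}(\Omega_\bt)\prod_{k=1}^ne^{-\Delta_{s_k}t_k}\sin(X^k_{t_k}/2)^{-\rho_k/\kappa}\ \in(0,\infty),
\]
where $g^k_{t_k}$ is the coordinate at the two marked points of the $k$th slit.

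\begin{lemma}\label{lem:bulkmart}
Continue the slits according to $\PR_{\alpha_\bt}$, each up to a stopping time $\sigma_k\in[t_k,t_*+1]$ of its own. The continuations are independent radial $\SLE_\kappa(\rho_k)$ curves weighted by $M_{\boldsymbol\sigma}/M_\bt$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut}(i) we may grow the slits one after another. To grow the $k$th, map its complement to $\bH$, apply (MARG), and divide by the radial expression in \eqref{eq:R}. Under both laws the curve is simple, stays in $B_k$, and does not touch the old slit. The loop term in (MARG) is the mass of the loops that avoid the old slit and meet both the new piece and another component of $\hC\setminus\Omega_\bt$. This is the increment of $L_\bt$.
\end{proof}

Write $M_*$, $\cF_*$, $\mathbf Y_*$ and $X^k_*$ for the objects at time $\bt=(t_*,\dots,t_*)$.

\begin{lemma}\label{lem:bulkbound}
For every $\chi>0$ we have $M_*\le C_\chi e^{-\chi|\mathbf Y_*|}$. For every $\delta>0$, $M_*$ is bounded below on the event that $|\mathbf Y_*|\le1/\delta$ and $X^k_*\in[\delta,2\pi-\delta]$ for all $k$.
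\end{lemma}

\begin{proof}
For $\bt\in[t_*,t_*+1]^n$, the slits have diameters bounded below and are uniformly separated. So $\Omega_\bt$ is mapped by some $f$ onto a member of a compact family of circle domains. By reflection, $f\circ(g^k_{t_k})^{-1}$ has bounded distortion near the unit circle. Hence $d\ge C^{-1}\min_k\sin(X^k/2)$.

Up to a bounded error, $|W^k|$ is the absolute increment of $\arg g^k_{t_k}$ along the rest of $e_k$. This is at most $2w+C$, so $|\mathbf Y|\le C(w+1)$. Now (BND) gives, for some $q'$ and every $\chi$,
\[
M_\bt\le C_\chi\,e^{-\chi|\mathbf Y_\bt|}\prod_k\sin(X^k_{t_k}/2)^{-q'} .
\]
By Lemma~\ref{lem:bulkmart}, $M_*$ is the expectation of $M_{\boldsymbol\sigma}$ under independent radial $\SLE_\kappa(\rho_k)$. Choosing the stopping times of Lemma~\ref{lem:sep}(b) proves the upper bound.

On the event in the second claim, $d$ is bounded below. By Lemma~\ref{lem:twist}, the pattern can be drawn with fixed arcs outside the $B_k$ and with a bounded number of turns around each slit. So it has bounded length in the circle domain, and the lower bound in (BND) applies.
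\end{proof}

\subsection{Existence}

For $a\in\bR^n$, the function $u^a(t,y)=\exp(a\cdot y+\kappa|a|^2t/2)$ solves the heat equation $\partial_tu=\frac\kappa2\Delta u$. So there is a $\sigma$-finite measure $\nu^a$ on paths $(\mathbf Y_t)_{t\le t_*}$ in $\bR^n$ under which $\mathbf Y_t$ has density $u^a(t,\cdot)$ and evolves as Brownian motion of variance $\kappa t$. It is a product over the coordinates. Given $\mathbf Y_*$, the time-reversed path is a Brownian motion with drift $\kappa a$. Hence
\begin{equation}\label{eq:slope}
\mathbf Y_t/t\longrightarrow-\kappa a\qquad\text{as }t\to-\infty,\quad\nu^a\text{-almost everywhere.}
\end{equation}

Solve the radial equation \eqref{eq:bessel} driven by $Y^k$, starting from $\pi$ at time $-m$. By contraction, the solutions converge as $m\to\infty$ to an adapted process $X^k$. It takes values in $(0,2\pi)$, because it lies between the solutions that enter from $0$ and from $2\pi$ one time unit earlier. This defines $W^k$, $V^k$ and a whole-plane Loewner chain, which is a whole-plane $\SLE_\kappa(\rho_k)$ with spiral in the sense of \cite{MS4}. After any time $t$ it evolves as radial $\SLE_\kappa(\rho_k)$. So it is generated by a simple slit from $z_k$. The angle of $g^k_t(z_k)$ solves the same Loewner equation as $V^k_t$ on all of $(-\infty,t_*]$, and equals it by contraction.

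Lemma~\ref{lem:twist} now provides the patterns $\alpha_\bt$, and thus $M_\bt$. By Lemma~\ref{lem:bulkbound}, the measure $M_*\nu^a$ has finite positive mass. Normalize it, sample the slits and the pattern from it, and then sample the remaining curves from the law given by Proposition~\ref{prop:main}. This defines a probability law $\PR^{(a)}$ on $X^G$.

\begin{proposition}\label{prop:exist}
The law $\PR^{(a)}$ has the resampling property, and its spiraling rates are almost surely $\omega_k=-\kappa a_k/s_k$.
\end{proposition}

\begin{proof}
Let $t_k\le t_*$ for all $k$. By Lemmas~\ref{lem:bulkmart} and~\ref{lem:cut}(i), given $\cF_\bt$ the remaining curves have law $\PR_{\alpha_\bt}$. This proves the resampling property for the edges other than the $e_k$. It also shows that, given the other edges and $\gamma^k_t$, the rest of $e_k$ is an $\SLE_\kappa$ in $D_{e_k}\setminus\gamma^k_t$. Let $t\to-\infty$ as in Lemma~\ref{lem:cut}(ii).

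Since $X^k$ is bounded, \eqref{eq:slope} gives $W^k_t/t\to-\kappa a_k/s_k$. Let $t$ be the time at which $e_k$ first reaches distance $r$ from $z_k$. By Koebe's theorem, $t=\log r+O(1)$. The logarithm in \eqref{eq:lift} is the average of $\log(1-z'/z)$ over the equilibrium measure of the slit. The tip lies on the boundary of a disc containing the slit, so the imaginary part is at most $\pi$ in absolute value there. Hence $\phi_k(r)=W^k_t+O(1)$.
\end{proof}

\subsection{Classification (Theorem~\ref{thm:C})}

We use the following classical theorem, due to Widder in one dimension; see \cite{LZ}. Every nonnegative solution of $\partial_tu=\frac\kappa2\Delta u$ on $(-\infty,t_*)\times\bR^n$ equals $\int u^a\,\varpi(\ud a)$ for a positive measure $\varpi$ on $\bR^n$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\PR$ be a probability law on $X^G$ with the resampling property. Redrawing the remaining part of one edge inside its simply connected domain does not change $\alpha_\bt$. So, as in Lemma~\ref{lem:cut}(i), given $\cF_\bt$ the remaining curves form an $\alpha_\bt$-$\SLE_\kappa$. By Proposition~\ref{prop:main}, their law is $\PR_{\alpha_\bt}$. It remains to identify $\PR$ on $\cF_*$.

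Define $\nu=M_*^{-1}\PR$ on $\cF_*$. By Lemma~\ref{lem:bulkmart}, the restriction of $\nu$ to $\cF_\bt$ is $M_\bt^{-1}\PR$, which is $\sigma$-finite. Moreover, under $\nu$ and given $\cF_\bt$, the slits continue as independent radial $\SLE_\kappa(\rho_k)$. Taking $\bt=(t,\dots,t)$, we see that $(\mathbf Y_t)_{t\le t_*}$ has Brownian transition probabilities under $\nu$.

The distribution $u_t$ of $\mathbf Y_t$ under $\nu$ is locally finite for every $t<t_*$. To see this, fix $R$. At time $t_*$, each $X^k$ lies between the solutions of \eqref{eq:bessel} that enter from $0$ and from $2\pi$ at time $t$. So for small $\delta$, the event $E_\delta$ in Lemma~\ref{lem:bulkbound} has conditional probability at least $1/2$ whenever $|\mathbf Y_t|\le R$. Therefore
\[
\nu(|\mathbf Y_t|\le R)\le2\,\nu(E_\delta)\le 2\Big/\inf_{E_\delta}M_*<\infty .
\]

Thus $u_t$ has a density that solves the heat equation on $(-\infty,t_*)\times\bR^n$, and $u=\int u^a\,\varpi(\ud a)$. The measures $\nu$ and $\int\nu^a\,\varpi(\ud a)$ have the same one-time distributions and the same transition probabilities. Since $\mathbf Y$ generates $\cF_*$, they are equal. Multiplying by $M_*$ shows that $\PR$ is a mixture of the laws $\PR^{(a)}$.

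Set $\PR_G^\omega=\PR^{(a)}$ with $a_k=-s_k\omega_k/\kappa$. We have shown that $\PR=\int\PR_G^\omega\,\pi(\ud\omega)$ for a probability measure $\pi$. By Proposition~\ref{prop:exist}, the spiraling rates exist $\PR$-almost surely and $\pi$ is their law. This gives the uniqueness of $\pi$, and also part (i). Conversely, the resampling property is preserved by mixtures.
\end{proof}

\end{document}
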